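\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Lat}{\mathcal{L}(N\subset M)}

\begin{document}
\title{A uniform gap between intermediate subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bakshi, Das, Liu and Ren that an irreducible subfactor $N\subset M$ of finite index has at most $9^{[M:N]}$ intermediate subfactors. A conditional expectation turns the difference of two distinct Jones projections into an operator with two eigenvalues that differ by $1$. The projections are therefore at least $1/2$ apart in norm, and one comparison of volumes gives the bound $3^{[M:N]}$. The same expectation recovers the $60$ degree bound for the angle between minimal intermediate subfactors. By a separate argument we improve the count to $[M:N]^{O(\log[M:N])}$, which is optimal up to the constant in the exponent.
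\end{abstract}

\maketitle

\section{Introduction}

Since Jones' work on the index \cite{Jo}, a finite index inclusion $N\subset M$ of II$_1$ factors has been viewed as a generalization of a finite group. The role of the subgroups is played by the von Neumann algebras between $N$ and $M$. We write $\Lat$ for the lattice they form, with $N$ and $M$ included. When $M=N\rtimes G$ for an outer action of a finite group, the index is $|G|$ and $\Lat$ is the subgroup lattice of $G$. \emph{Throughout the paper, $N\subset M$ is an inclusion of II$_1$ factors which has finite index and is irreducible}, that is, $N'\cap M=\mathbb{C}$. Every member of $\Lat$ is then a factor.

A group has at most $2^{|G|}$ subgroups, because subgroups are subsets. This argument does not carry over, since the $N$-$N$ subbimodules of $L^2(M)$ may come in continuous families. Watatani \cite{Wa} proved that $\Lat$ is nevertheless finite. Longo \cite{Lo} bounded its size by $[M:N]^{2[M:N]^2}$ and asked whether $[M:N]^{[M:N]}$ is enough. Bakshi, Das, Liu and Ren answered with an exponential bound.

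\begin{theorem}[\cite{BDLR}]\label{Thm:BDLR}
$|\Lat|\leq 9^{[M:N]}$.
\end{theorem}

Our main purpose is to give a simple proof of this theorem, in the following stronger form. Here $M_1$ is the basic construction and $e_P$ is the projection of $L^2(M)$ onto $L^2(P)$.

\begin{theorem}\label{Thm:main}
Distinct intermediate subfactors $P,Q$ satisfy $\|e_P-e_Q\|\geq \frac12$ in operator norm. Consequently, with $d=\dim(N'\cap M_1)$,
\[
|\Lat|\leq 3^{d}\leq 3^{[M:N]}.
\]
\end{theorem}

Three routes to an exponential bound are known to us. In \cite{BDLR}, the exchange relation and a theorem of Landau are used to bound an angle between \emph{minimal} intermediate subfactors. Sphere packing counts these, and a recursion based on the gap in the Jones index between $1$ and $2$ reaches the rest of the lattice. This scheme was extended to type III factors and simple $C^*$-algebras in \cite{BG,BGJ}. Azzouz, M.~Ghosh and Palcoux \cite{AGP} obtain the bound $2^{d-1}$ from the exchange equations, the vanishing of Hochschild cohomology and B\'ezout's inequality. I.~Ghosh and Kumar \cite{GK} improve on this for $d\geq 8$. They compute the trace of the projection onto $PQ$, estimate the angle separately for comparable and incomparable pairs, and split the lattice by index into three kissing configurations. The last two papers treat more general inclusions than we do, and they reach a smaller base than $3$.

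Our proof goes back to Longo's. Building on \cite{Ch,Wa}, he applied a conditional expectation to $e_Q-e_P$ and then used perturbation theory to reach $\|e_P-e_Q\|\geq (2[M:N])^{-1}$. We observe that the operator produced by his first step already has two eigenvalues $\lambda$ and $\lambda-1$. Its norm is thus at least $\frac12$, \emph{whatever $\lambda$ is}. No trace or angle has to be computed, the index gap is not used, and all pairs $P\neq Q$ are treated alike, so that a single packing counts the whole lattice. The eigenvectors come from Lemma \ref{Lem:scalar}. That lemma is a weak form of Landau's theorem (see \cite{GJ,BDLR,BG}), and we prove it directly in a few lines. The complete proof of Theorem \ref{Thm:main} consists of Lemmas \ref{Lem:standard} and \ref{Lem:scalar} and Theorems \ref{Thm:gap} and \ref{Thm:count}.

Taking traces in Lemma \ref{Lem:scalar} also gives the rigidity theorem of \cite{BDLR} for their angle $\alpha$, which is recalled in Definition \ref{Def:angle}.

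\begin{theorem}[\cite{BDLR}]\label{Thm:angle}
Distinct minimal intermediate subfactors $P,Q$ satisfy $\frac{\pi}{3}<\alpha(P,Q)\leq\frac{\pi}{2}$.
\end{theorem}

For groups an exponential bound is far from the truth, since every subgroup has a generating set of size at most $\log_2|G|$. A bound of the shape $[M:N]^{O(\log[M:N])}$ is given in \cite{BDLR} when $N'\cap M_1$ is abelian. As a complement, we remove that hypothesis. To our knowledge this result is new.

\begin{theorem}\label{Thm:growth}
With $n=[M:N]$, we have $|\Lat|\leq 2\,n^{\log_2 n+6}$.
\end{theorem}

Only the constant in the exponent can be improved: the group $\mathbb{F}_2^r\oplus\mathbb{F}_2^r$ has order $n=4^r$, and the graphs of linear maps give it $2^{r^2}=n^{\frac14\log_2 n}$ distinct subgroups.

Notation and standard facts are collected in \S\ref{Sec:preliminary}. The gap and Theorem \ref{Thm:angle} are proved in \S\ref{Sec:gap}, and \S\ref{Sec:number} finishes the proof of Theorems \ref{Thm:BDLR} and \ref{Thm:main}. Theorem \ref{Thm:growth} is proved in \S\ref{Sec:growth}, which relies only on \S\ref{Sec:preliminary} and is not needed for the other results.

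\section{Preliminary}\label{Sec:preliminary}

We use the following facts about the basic construction \cite{Jo,JS}. Let $\Omega\in L^2(M)$ be the trace vector and $J$ the modular conjugation. Commutants are taken on $L^2(M)$. Since the index is finite, $N'$ and $M_1=JN'J$ are II$_1$ factors, and $\dim_M L^2(M_1)=[M:N]$. The normalized trace of $M_1$ is denoted by $\tr$. Put
\[
A=N'\cap M_1,\qquad d=\dim A,\qquad \langle a,b\rangle=\tr(b^*a).
\]
Thus $A$ is the algebra of operators that commute with left and right multiplication by $N$.

For $P\in\Lat$, let $E_P$ be the trace preserving conditional expectation onto $P$. The projection $e_P$ commutes with left and right multiplication by $P$, so $e_P\in A$. For $x\in M$ we have $e_Px\Omega=E_P(x)\Omega$ and $e_Pxe_P=E_P(x)e_P$. We write $\tau_P=\tr(e_P)$ and $\tau=\tr(e_N)=[M:N]^{-1}$.

Irreducibility enters through the next lemma. It is well known, and we include the proof.

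\begin{lemma}\label{Lem:standard}
\begin{enumerate}
\item If $\xi\in L^2(M)$ and $x\xi=\xi x$ for all $x\in N$, then $\xi\in\mathbb{C}\Omega$.
\item $\tr(xa)=\tr(x)\tr(a)$ for $x\in M$ and $a\in A$. Moreover $d\leq[M:N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y\in M$, the projection onto the space of such vectors sends $y\Omega$ into the closed convex hull of $\{uyu^*\Omega:u\in\mathcal{U}(N)\}$. This hull lies in $M\Omega$, so the image of $y\Omega$ lies in $(N'\cap M)\Omega=\mathbb{C}\Omega$. The vectors $y\Omega$ are dense.

(2) The expectation of $a$ onto $M$ commutes with $N$, so it is the scalar $\tr(a)$. This gives the formula. Hence, if $a_1,\dots,a_k\in A$ are orthonormal, the closures of $Ma_1,\dots,Ma_k$ are mutually orthogonal copies of the left $M$-module $L^2(M)$ in $L^2(M_1)$. So $k\leq[M:N]$.
\end{proof}

\section{Boundedness of distance and angle}\label{Sec:gap}

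Given $P,Q\in\Lat$, let $\Phi:N'\to P'$ be the trace preserving conditional expectation of the II$_1$ factor $N'$ onto its subalgebra $P'$, and put
\[
h=\Phi(e_Q).
\]

\begin{lemma}\label{Lem:scalar}
The operator $h$ acts as a scalar $\lambda$ on $P\Omega+Q\Omega$.
\end{lemma}

\begin{proof}
Since $h\in P'$, it commutes with left multiplication by $P$. Right multiplications by elements of $Q$ lie in $P'$ and commute with $e_Q$, so they commute with $h$, because $\Phi$ is $P'$-bimodular. Thus
\[
h(x\Omega)=x(h\Omega)\quad(x\in P),\qquad h(y\Omega)=(h\Omega)y\quad(y\in Q).
\]
Taking $x=y\in N$ and using Lemma \ref{Lem:standard}(1), we get $h\Omega=\lambda\Omega$ for a scalar $\lambda$. The two formulas now say that $h=\lambda$ on $P\Omega$ and on $Q\Omega$.
\end{proof}

\begin{theorem}\label{Thm:gap}
If $P\neq Q$, then $\|e_P-e_Q\|\geq\frac12$.
\end{theorem}

\begin{proof}
By symmetry we may assume that there is $y\in Q\setminus P$. The nonzero vector $\xi=y\Omega-E_P(y)\Omega$ lies in $P\Omega+Q\Omega$, and $e_P\xi=0$. By Lemma \ref{Lem:scalar},
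\[
(h-e_P)\xi=\lambda\xi,\qquad (h-e_P)\Omega=(\lambda-1)\Omega.
\]
Since $\Phi$ is a contraction and fixes $e_P$,
\[
\|e_Q-e_P\|\geq\|h-e_P\|\geq\max\{|\lambda|,|\lambda-1|\}\geq\tfrac12.\qedhere
\]
\end{proof}

The count in \S\ref{Sec:number} needs nothing more from this section. We now derive the bound on the angle.

\begin{definition}[\cite{BDLR}]\label{Def:angle}
For $P,Q\neq N$, the angle $\alpha(P,Q)$ is the angle between the vectors $e_P-e_N$ and $e_Q-e_N$ of $A$. Explicitly,
\[
\cos\alpha(P,Q)=\frac{\tr(e_Pe_Q)-\tau}{\sqrt{(\tau_P-\tau)(\tau_Q-\tau)}}.
\]
An intermediate subfactor $P\neq N,M$ is \emph{minimal} if no member of $\Lat$ lies strictly between $N$ and $P$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{Thm:angle}]
The numerator above is the trace of the product of the projections $e_P-e_N$ and $e_Q-e_N$. It is therefore nonnegative, and $\alpha(P,Q)\leq\pi/2$.

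The trace of $N'$ is $\tr'(x)=\tr(Jx^*J)$. It agrees with $\tr$ on $e_N$, $e_P$, $e_Q$ and $e_Pe_Q$, since $J$ commutes with the three projections. By minimality $P\cap Q=N$, so $e_P\wedge e_Q=e_{P\cap Q}=e_N$. As $h$ is positive, Lemma \ref{Lem:scalar} gives $e_Ph=\lambda e_P$ and $h\geq\lambda(e_P\vee e_Q)$. Hence
\[
\tr(e_Pe_Q)=\tr'(e_Ph)=\lambda\tau_P,\qquad \tau_Q=\tr'(h)\geq\lambda(\tau_P+\tau_Q-\tau).
\]
We finish with the computation of \cite{BDLR}. Put $a=\tau_P-\tau$ and $b=\tau_Q-\tau$. Then
\[
\tr(e_Pe_Q)-\tau\leq\frac{(a+\tau)(b+\tau)}{a+b+\tau}-\tau=\frac{ab}{a+b+\tau}<\frac{\sqrt{ab}}{2},
\]
so $\cos\alpha(P,Q)<\frac12$.
\end{proof}

\section{Number of intermediate subfactors}\label{Sec:number}

\begin{theorem}\label{Thm:count}
$|\Lat|\leq 3^d\leq3^{[M:N]}$.
\end{theorem}

\begin{proof}
Give the self-adjoint part of $A$, a real vector space of dimension $d$, the operator norm. The elements $2e_P-1$ have norm $1$, and by Theorem \ref{Thm:gap} their mutual distances are at least $1$. The open balls of radius $\frac12$ around them are therefore disjoint, and they lie in the ball of radius $\frac32$ around $0$. The large ball has $3^d$ times the volume of a small one, so there are at most $3^d$ small ones. Finally, $d\leq[M:N]$ by Lemma \ref{Lem:standard}(2).
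\end{proof}

This proves Theorem \ref{Thm:main}, and with it Theorem \ref{Thm:BDLR}.

\begin{remark}
The two bounds of \cite{BDLR} on the number of minimal intermediate subfactors follow as well. That number is less than $3^d$ by Theorem \ref{Thm:count}, since $N$ is not minimal. It is at most the kissing number of $\mathbb{R}^d$ by Theorem \ref{Thm:angle}, since the kissing number is the largest number of unit vectors with pairwise angles at least $\pi/3$.
\end{remark}

\section{Growth of the lattice}\label{Sec:growth}

In this section we prove Theorem \ref{Thm:growth}. Put $n=[M:N]$, regard $A$ as a Hilbert space, and let $f_P=\tau_P^{-1/2}e_P$, a unit vector. We shall show that once $t$ is a little larger than $\log_2n$, one contraction, independent of $P$, takes $f_P^{\otimes t}$ close to $f_P^{\otimes s}$, however large $s$ is. The vectors $f_P^{\otimes s}$ are nearly orthonormal for large $s$, so their number cannot be much more than $\dim A^{\otimes t}$.

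Several ideas here are borrowed. The operator $U$ below is a substitute for the multiplicative unitary of a depth two inclusion, and the vectors $f_P$ play the role of the pre-subgroups of Baaj, Blanchard and Skandalis \cite{BBS}. Testing membership in a subgroup on logarithmically many copies of a state, while hardly disturbing them, is an idea of Ettinger, H{\o}yer and Knill \cite{EHK}. Letting a group act on all subsets of the copies, as the operator $B$ below does in the group case, appears in the work of Moore and Russell \cite{MR}.

\begin{lemma}\label{Lem:U}
There is a contraction $U$ on $A\otimes A$ such that, for all $P\in\Lat$ and $a\in A$,
\begin{equation}\label{Equ:U}
U(a\otimes f_P)-e_Pa\otimes f_P\ \in\ (1-e_P)A\otimes f_P^{\perp}.
\end{equation}
Both $U$ and $U^*$ fix $f_P\otimes f_P$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:standard}(2), the formulas $V(x\Omega\otimes a)=xa$ and $W(x\Omega\otimes a)=ax$ define isometries from $L^2(M)\otimes A$ into $L^2(M_1)$. Both are $N$-$N$ bimodule maps, where $N$ acts on the first leg. So $U=W^*V$ is a contraction in the $C^*$-algebra $A\otimes\mathcal{B}(A)$. For $x,y\in M$ and $b\in A$,
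\[
\langle U(x\Omega\otimes e_P),y\Omega\otimes b\rangle=\tr(y^*b^*xe_P)=
\begin{cases}
\tr(y^*E_P(x))\tr(e_P)&\text{if }b=e_P,\\
\tr(y^*x)\tr(b^*e_P)&\text{if }y\in P.
\end{cases}
\]
The first case uses $e_Pxe_P=E_P(x)e_P$, the second uses $e_Py^*=y^*e_P$, and both use Lemma \ref{Lem:standard}(2). If $p\in\mathcal{B}(A)$ is the projection onto $\mathbb{C}f_P$, the two cases say that
\[
(1\otimes p)U(1\otimes p)=e_P\otimes p=(e_P\otimes1)U(1\otimes p).
\]
These are identities in $A\otimes\mathcal{B}(A)$. They remain true when this algebra is represented on $A\otimes A$, with $A$ acting on itself by left multiplication. They then show that the vector in \eqref{Equ:U} is killed by $1\otimes p$ and by $e_P\otimes1$, which proves \eqref{Equ:U}. In particular $\langle U(f_P\otimes f_P),f_P\otimes f_P\rangle=1$, so the contractions $U$ and $U^*$ fix $f_P\otimes f_P$.
\end{proof}

\begin{lemma}\label{Lem:copy}
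For each $t\geq1$ there is a contraction $S_t:A^{\otimes t}\to A^{\otimes(t+1)}$ such that
\[
\big\|S_tf_P^{\otimes t}-f_P^{\otimes(t+1)}\big\|\leq\sqrt{n/2^t}\qquad\text{for all }P\in\Lat.
\]
\end{lemma}

\begin{proof}
Number the legs of $A^{\otimes(t+1)}$ from $0$ to $t$, and let $U_i$ denote $U$ acting on legs $0$ and $i$. Define
\[
B=\frac{1+U_t}{2}\cdots\frac{1+U_1}{2},\qquad C\zeta=B(1\otimes\zeta)\quad(\zeta\in A^{\otimes t}).
\]
Let $S_t$ be the partial isometry in the polar decomposition of $C$, so that $|C^*|S_t=C$ and $|C^*|=S_tC^*$.

Fix $P$, and write $f=f_P$, $\xi=f^{\otimes t}$, $\eta=f^{\otimes(t+1)}$ and $\sigma=\sqrt{\tau_P}\geq n^{-1/2}$. Consider the subspaces
\[
Z_i=(1-e_P)A\otimes A^{\otimes i}\otimes f^{\otimes(t-i)},\qquad 0\leq i\leq t.
\]
If $\zeta\in Z_{i-1}$, then by \eqref{Equ:U} the vector $U_i\zeta$ lies in $Z_i$ and is orthogonal to $\zeta$. So $(1+U_i)/2$ maps $Z_{i-1}$ into $Z_i$ with norm at most $1/\sqrt2$. It follows that $w=B((1-e_P)\otimes\xi)$ has norm at most $2^{-t/2}$.

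Both $B$ and $B^*$ fix $\eta$, and $1=\sigma f+(1-e_P)$ is an orthogonal decomposition in $A$. Hence
\[
C\xi=\sigma\eta+w,\qquad C^*\eta=\sigma\xi.
\]
Therefore
\[
(|C^*|+\sigma)(S_t\xi-\eta)=C\xi-S_tC^*\eta+\sigma S_t\xi-\sigma\eta=w.
\]
Since $|C^*|\geq0$, we conclude that $\|S_t\xi-\eta\|\leq\|w\|/\sigma\leq\sqrt{n/2^t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:growth}]
Let $t=\lceil\log_2n\rceil+5$ and $s>t$. The contraction $T=S_{s-1}\cdots S_t$ has rank at most $d^t$. By Lemma \ref{Lem:copy}, every $P$ satisfies
\[
\big\|Tf_P^{\otimes t}-f_P^{\otimes s}\big\|\leq\sum_{j\geq t}\sqrt{n/2^j}\leq\frac{2+\sqrt2}{\sqrt{32}}<\frac1{\sqrt2}.
\]
So the projection $\Pi$ onto the range of $T$ satisfies $\|\Pi f_P^{\otimes s}\|^2\geq\frac12$.

Let $P_1,\dots,P_k$ be distinct intermediate subfactors. The sum $R$ of the rank one projections onto the vectors $f_{P_i}^{\otimes s}$ has the same norm as their Gram matrix $G_s=\big(\langle f_{P_i},f_{P_j}\rangle^s\big)_{i,j}$. With $\operatorname{Tr}$ the usual trace on $\mathcal{B}(A^{\otimes s})$, we get
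\[
\frac k2\leq\sum_{i=1}^k\big\|\Pi f_{P_i}^{\otimes s}\big\|^2=\operatorname{Tr}(\Pi R)\leq d^t\,\|G_s\|.
\]
Distinct nonzero projections are not proportional, so $|\langle f_{P_i},f_{P_j}\rangle|<1$ for $i\neq j$. Thus $G_s$ tends to the identity matrix as $s\to\infty$, and $k\leq2d^t\leq2\,n^{\log_2n+6}$.
\end{proof}

\end{document}
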